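# Activated aging from single spin flips: a running arcsine law and the weak ergodicity breaking temperature of random energy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized trap model of Li, Pan, Qu and Jin predicts weak ergodicity breaking (WEB) above the glass transition and a logarithmic decay of the aging function. It assumes renewal dynamics and takes its parameters from fits. We derive both effects for the Metropolis dynamics of random energy models, with neither input. For every log-concave energy distribution, we bound the aging function between two arcsine laws at finite system size $N$. Their exponent depends on the age and is computed from the energy distribution. The bounds apply from polylogarithmic to exponential waiting times. In the Gaussian model they give a sharp transition at $T_{\rm WEB}\simeq\sqrt{N/(2\ln N)}$, in place of the fitted $3.6\,T_c$. In a second family, which realizes every finite ratio $T_{\rm WEB}/T_c>1$, they give the logarithmic decay with its exact coefficient and its resummation to all orders.

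## I. Introduction

A quenched glass relaxes more slowly the longer it has waited. If relaxation proceeds by barrier crossing, this aging should be predictable from the energy landscape. The basic test is the random energy model (REM) [1] with single spin flips. Three lines of work address it.

*(i) Trap models.* Bouchaud's model gives an arcsine law with exponent $T/T_c$ [2]. For Gaussian barriers, an approximate analysis by Monthus and Bouchaud gives an exponent that grows with the logarithm of the age [3]. Li, Pan, Qu and Jin [4] combined exponential and Gaussian factors in a generalized trap model (GTM). They predicted WEB at a temperature $T_{\rm WEB}>T_c$ and a slow decay of the aging plateau.

*(ii) Limit theorems.* For the Metropolis dynamics of the Gaussian REM, Černý and Wassmer proved convergence of a clock process [5], and Gayrard proved the arcsine law [6]. These results concern fixed temperature and exponential times, and give no rate of convergence. Other transition rates are treated in Refs. [7–9].

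*(iii) Simulations.* Numerical studies find strong finite-size effects and frequent returns to earlier configurations [10,11]. Du, Carbone and Baity-Jesi [11] ask how finite-size descriptions such as the GTM connect to the limit theorems.

Here we make that connection with a single finite-$N$ inequality. It locates the WEB transition, proves the logarithmic decay, and supplies a rate for Gayrard's law in its disorder-averaged form. To our knowledge these results are new.

## II. Aging function and weak ergodicity breaking

The configurations $\sigma\in\{\pm1\}^N$ carry independent energies $E_\sigma$ with distribution function $F$, which may depend on $N$. We assume that $F$ is positive and continuous and that $\ln F$ is concave. Its left derivative $h=(\ln F)'$ is then nonincreasing.

The process $X$ starts from a uniformly random configuration. Each spin attempts to flip at rate one, and the flip is accepted with probability $\min\{1,e^{-\Delta E/T}\}$. For a waiting time $t$ and fixed $w>0$, the aging function is

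$$C_w(t)=\mathbb P\big(X_t=X_{(1+w)t}\big),$$

averaged over disorder and dynamics. This is the observable of Refs. [6,11]. Unlike the basin persistence measured in Ref. [4], it needs no rule for merging return jumps. WEB means that $C_w(t)$ stays positive along diverging waiting times.

## III. Trap model predictions

The arcsine law is

$$H(w,x)=\frac{\sin\pi x}{\pi}\int_w^\infty\frac{du}{u^x(1+u)},\qquad 0<x<1 .$$

We extend it continuously by $H=0$ for $x\ge1$. The GTM takes a barrier density proportional to $\exp[-\Delta E/T_{\rm WEB}-\Delta E^2/(2aN)]$. After a power-law transient, it predicts the aging function [4]

$$H(w,T/T_{\rm WEB})-\frac BN\ln t,\qquad B=-\frac{T^2}{a}\,\partial_xH(w,T/T_{\rm WEB}).\tag{1}$$

## IV. Running arcsine law

Define $E(p)$ by $NF(E(p))=p$. The threshold $E_{\rm th}=E(1)$ is the level below which a configuration has one neighbor on average [10]. Set

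$$\mathcal N(s)=NF(E_{\rm th}-T\ln s),\qquad \hat x(s)=T\,h(E_{\rm th}-T\ln s),\qquad T_{\rm WEB}=\frac1{h(E_{\rm th})}.\tag{2}$$

Thus $\mathcal N(s)$ is the mean number of neighbors whose Arrhenius time exceeds $s$, and $\hat x=-d\ln\mathcal N/d\ln s$. The exponent $\hat x$ is nondecreasing, with $\hat x(1)=T/T_{\rm WEB}$.

Three auxiliary quantities control the error:

$$R=Nt\,e^{[E(N-1)-E_{\rm th}]/T},\qquad 
\nu=\begin{cases}200\ln R&\text{if }200\ln R\le N/2,\\ N-1&\text{otherwise,}\end{cases}\qquad 
\gamma=e^{[E(\nu)-E_{\rm th}]/T}.$$

**Theorem.** *Fix $w>0$ and $0<\epsilon<1/2$. There are constants $c,K>0$, depending only on $w$ and $\epsilon$, with the following property. Let $N\ge3$, $F$, $T>0$, $t\ge1$ and $D$ satisfy*

$$(\gamma\nu)^K\le D\le e^{cN},\qquad \mathcal N(t/D)\le 1/D,\qquad \min\{t,1/\mathcal N(t)\}\le2^{(1-\epsilon)N}.\tag{3}$$

*Put $\delta=K(D^{-c}+N^{-1})$. Then, for $x\in[\epsilon,1-\epsilon]$,*

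$$C_w(t)\ge H(w,x)-\delta\ \ \text{ if }x\ge\hat x(tD),\qquad C_w(t)\le H(w,x)+\delta\ \ \text{ if }x\le\hat x(t/D).$$

When both exponents lie in $[\epsilon,1-\epsilon]$, this reads

$$\boxed{H\big(w,\hat x(tD)\big)-\delta\ \le\ C_w(t)\ \le\ H\big(w,\hat x(t/D)\big)+\delta .}\tag{4}$$

The first two conditions in (3) separate $t$ from the microscopic scales. The third keeps the explored region well below $2^N$ configurations.

The proof is in the Appendices, and its mechanism is as follows. The Metropolis rate into a deep configuration does not depend on its depth. Given the route of the walker, the depths of the deep traps are therefore independent. Returns multiply each trapping time by a factor that is independent of the depth. Such factors shift the argument of $\hat x$ by at most a factor $D$, so their distribution never has to be computed.

Below we use $\mathcal N(s)\le s^{-\theta}$ for $s\ge1$, where $\theta=T/T_{\rm WEB}$. In particular, the second condition in (3) holds when $t\ge D^{1+1/\theta}$.

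## V. Aging in the Gaussian random energy model

Let $F(E)=\Phi(E/\sqrt N)$, where $\Phi$ and $\varphi$ are the standard normal distribution function and density. Define $z_N$ by $N\Phi(-z_N)=1$. Then

$$T_{\rm WEB}=\frac1{\sqrt N\,\varphi(z_N)}=(1+o(1))\sqrt{\frac N{2\ln N}}.\tag{5}$$

**Corollary 1.** *Let $T=\theta\,T_{\rm WEB}$ with $\theta>0$ fixed. Suppose that $\ln t/\ln\ln N\to\infty$, $t\le2^{N/2}$ and $\ln t/\ln N\to\lambda\in[0,\infty]$. Then*

$$C_w(t)\to H\big(w,\theta+\theta^2\lambda/2\big).$$

*If $\theta+\theta^2\lambda/2<1$, then more precisely*

$$C_w(t)=H\Big(w,\theta+\frac{T^2}N\ln t\Big)+O\Big(\frac{\ln\ln N}{\ln N}\Big).\tag{6}$$

*Proof.* The function $\eta(z)=\varphi(z)/\Phi(-z)$ satisfies $\eta(z)=z+O(1/z)$ and $\eta'(z)=1+O(z^{-2})$ as $z\to\infty$. Hence, for $s\ge1$,

$$\hat x(s)=\theta+\frac{T^2}N\big[1+O(1/\ln N)\big]\ln s,\qquad \frac{T^2}N\sim\frac{\theta^2}{2\ln N}.$$

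Also $R=tN^{1+4/\theta+o(1)}$.

If $\lambda<\infty$, then $\nu=O(\ln N)$ and $\ln\gamma\le\ln\nu/[Th(E(\nu))]=(1/\theta+o(1))\ln\nu$. We take $D$ to be a large fixed power of $\ln N$. If $\lambda=\infty$, then $\gamma\nu\le N^{O(1)}$, and we take $D$ to be a large fixed power of $N$. In both cases (3) holds.

Equation (4) now gives (6). If the limiting exponent is at least one, we use the upper bound with $x=1-\epsilon$ and let $\epsilon\to0$. ∎

The transition is therefore sharp. For $\theta<1$ there is a plateau $H(w,\theta)>0$, followed by a logarithmic decay that ends at $t=N^{2(1-\theta)/\theta^2+o(1)}$. For $\theta\ge1$ the aging function vanishes throughout the stated range.

Equation (5) gives $T_{\rm WEB}\approx2.2$ at $N=20$ and $4.1$ at $N=128$. The value $3.05$ fitted in Ref. [4] lies between them. This suggests that the fit sampled a slowly diverging quantity.

**Corollary 2.** *Fix $T$ and $y>0$ with $T^2y<\min\{1,T/T_c\}$, where $T_c=1/\sqrt{2\ln2}$. Then*

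$$C_w(e^{yN})=H(w,T^2y)+O\big(\sqrt{\ln N/N}\big).$$

*Proof.* Here $\ln\gamma=O(\sqrt{N\ln N})$, so we take $\ln D$ to be a large multiple of $\sqrt{N\ln N}$. Then $\hat x(tD^{\pm1})=T^2y+O(\sqrt{\ln N/N})$. Moreover, $-\ln\mathcal N(tD^{j})=NT^2y^2/2+o(N)$ for $j=0,-1$, and $T^2y^2/2<\ln2$. So (3) holds for small $\epsilon$, and (4) applies. ∎

## VI. Logarithmic decay at finite $T_{\rm WEB}$

We now use the GTM barrier law as the energy law of a REM:

$$F'(E)\propto\exp\Big[\frac E{T_0}-\frac{E^2}{2aN}\Big],\qquad E\le0.\tag{7}$$

The case $a=\infty$ is the exponential REM. Define

$$x_t=\frac T{T_0}+\frac{T^2}{aN}\ln t,\qquad T_c=\Big(\frac1{T_0^{2}}+\frac{2\ln2}a\Big)^{-1/2}.$$

**Corollary 3.** *Fix $T,T_0,a$, and let $\ln t/\ln\ln N\to\infty$.*

*(a) If $\ln t=o(N)$, then $C_w(t)\to H(w,T/T_0)$. If $T\ge T_0$ and $t\le2^{N/2}$, then $C_w(t)\to0$.*

*(b) Let $a<\infty$, $T<T_0$ and $\epsilon'>0$. There is a constant $K'$ such that, uniformly for $t\ge N^{K'}$ with $x_t\le\min\{1,T/T_c\}-\epsilon'$,*

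$$C_w(t)=H(w,x_t)+O(\ln N/N).\tag{8}$$

*Proof.* For $E\le0$, put $\kappa_E=1/T_0+|E|/(aN)$. Then

$$1/h(E)=\int_0^\infty e^{-\kappa_Ev-v^2/(2aN)}dv ,$$

so $h(E)=\kappa_E+O(1/N)$ and $h\ge1/T_0$. It follows that $|E_{\rm th}|\le T_0\ln N$, $\gamma\le\nu^{T_0/T}$ and $\nu=O(\ln N+\ln t)$. It also follows that $\hat x(s)=x_s+O(\ln N/N)$ for $s\ge1$.

For (a), take $D$ to be a large fixed power of $\nu$ and argue as in Corollary 1. For (b), take $D$ to be a large fixed power of $N$. Integrating $h$ gives

$$-\ln\mathcal N(t)=\tfrac12aN\big[(x_t/T)^2-T_0^{-2}\big]+O(\ln N),$$

so the last condition in (3) holds for small $\epsilon$. Equation (4) gives (8). ∎

Expanding (8) gives

$$C_w(t)=H(w,T/T_0)-\frac BN\ln t+O\Big(\frac{\ln N}N+\frac{\ln^2t}{N^2}\Big),$$

with $B$ as in (1) and $T_{\rm WEB}\to T_0$. For $\ln N\ll\ln t\ll N$, the error is smaller than the logarithmic term. This proves prediction (1) for $C_w$ in a spin model. Equation (8) resums it up to the end of aging.

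## VII. Phase diagram

The usual entropy argument [1] places the static transition at $1/T_c=h(E_0)$, where $2^NF(E_0)=1$. For model (7), this reproduces the $T_c$ above as $N\to\infty$.

Both temperatures are thus inverse slopes of $\ln F$. The dynamical one is read at the quantile $1/N$, and the static one at the quantile $2^{-N}$. Concavity gives $T_{\rm WEB}\ge T_c$, with equality exactly when $F$ is exponential between these quantiles. The parameter $W=1-T_c/T_{\rm WEB}$ of Ref. [4] measures the curvature of $\ln F$ between them.

| Model | $T_c$ | $T_{\rm WEB}$ | $d\hat x/d\ln t$ | $W$ |
|---|---|---|---|---|
| Exponential | $T_0$ | $T_0$ | $0$ | $0$ |
| Eq. (7) | $(T_0^{-2}+2\ln2/a)^{-1/2}$ | $T_0$ | $T^2/(aN)$ | any value in $(0,1)$ |
| Gaussian | $1/\sqrt{2\ln2}$ | $\sqrt{N/(2\ln N)}$ | $T^2/N$ | tends to $1$ |

*Table I. Characteristic quantities, to leading order in $N$.*

## VIII. Discussion

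The plateau and the logarithmic decay of the GTM survive in a dynamics with quenched disorder and frequent returns. Their parameters are fixed by Eq. (2).

The theorem has limits. It does not cover times below a power of $\ln N$, and it does not identify the power-law transient of Ref. [4]. Its constants are not optimized and give no useful bound at simulated sizes. It concerns the disorder average, whereas Ref. [6] proves almost sure convergence in its own regime. We make no claim about basin persistence or structural glasses.

## Appendix A: An overshoot inequality

**Lemma 1.** *Let $J_1,\dots,J_m\ge0$ be independent, with tails $P_i(v)=\mathbb P(J_i>v)$. Let $0\le s_1\le\dots\le s_m$ be constants, and put $a_k=s_k+\sum_{i<k}J_i$. Given $t_1,t_2>0$, let $\mathcal O$ be the event that $a_k\le t_1$ and $a_k+J_k>t_1+t_2$ for some $k$. Let $x\in[\epsilon,1-\epsilon]$.*

*(a) If all $s_k=0$ and each $v^xP_i(v)$ is nondecreasing on $(0,t_1+t_2]$, then*
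$$\mathbb P(\mathcal O)\ge H(t_2/t_1,x)-\mathbb P\Big(\sum_iJ_i\le t_1\Big).$$

*(b) If each $v^xP_i(v)$ is nonincreasing on $[v_0,\infty)$, then*
$$\mathbb P(\mathcal O)\le H(t_2/t_1,x)+9\rho,\qquad \rho=(v_0/t_2)^{\epsilon/2}.$$

*Proof.* Put $\phi(r)=H(t_2/r,x)$ and $\phi(0)=0$. Differentiation and Euler's beta integral give

$$\phi'(r)=\frac{\sin\pi x}\pi\,\frac{t_2^{1-x}r^{x-1}}{r+t_2},\qquad \int_0^rv^{-x}\phi'(r-v)\,dv=(r+t_2)^{-x}.\tag{A1}$$

Follow the remaining distance $r$ to the level $t_1$, and stop when it becomes negative. Define $\Psi(r)=\alpha\phi(r)+\beta$ for $r\ge0$, $\Psi=0$ on $[-t_2,0)$, and $\Psi=1$ below $-t_2$. For $r\ge0$,

$$\mathbb E\Psi(r-J_i)-\Psi(r)=P_i(r+t_2)-\alpha\int_0^rP_i(v)\phi'(r-v)\,dv-\beta P_i(r).\tag{A2}$$

(a) Take $\alpha=1$ and $\beta=0$. Since $P_i(v)\le P_i(r+t_2)\,[(r+t_2)/v]^x$, Eq. (A1) shows that (A2) is nonnegative. So $\Psi$ is a submartingale. Its final value is at most the indicator of $\mathcal O\cup\{\sum_iJ_i\le t_1\}$.

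(b) We may assume $\rho<1/9$. Take $\alpha=1+8\rho$ and $\beta=\rho$, and put $r_0=\sqrt{v_0t_2}\ge2v_0$. For $r<r_0$,
$$P_i(r+t_2)\le(r_0/t_2)^xP_i(r_0)\le\rho P_i(r).$$

For $r\ge r_0$, we use that $\phi'$ decreases and that $\sin\pi x\le\pi(1-x)$. These give
$$(r+t_2)^x\int_0^{v_0}v^{-x}\phi'(r-v)\,dv\le4(v_0/r)^{1-x}\le4\rho .$$
The integral in (A2) is then at least $(1-4\rho)P_i(r+t_2)$.

In both cases (A2) is nonpositive. The steps $s_k-s_{k-1}$ can only lower $\Psi$, provided we assign the value zero when such a step crosses $t_1$. So $\Psi$ is a nonnegative supermartingale that ends at one on $\mathcal O$. ∎

## Appendix B: A fast process

### 1. Scales

We may take $N$ large, since the theorem is trivial for $N\le K$. We call the two cases in the definition of $\nu$ *sparse* and *dense*. Put

$$\tau_\sigma=e^{[E(\nu)-E_\sigma]/T},\qquad G(s)=N\,\mathbb P(\tau_\sigma>s)=\mathcal N(s/\gamma).$$

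Then $G(1)=\nu$ and $G(\gamma)=1$, so concavity gives $G(\gamma^2)\le1/\nu$. The local exponent of $G$ is $\chi(s)=\hat x(s/\gamma)$. Define

$$d=D^{1/20},\qquad M=t/d,\qquad g=G(M),\qquad Q=10\nu^4\gamma^2,$$
$$\Delta=td^{-\epsilon/4},\qquad t'=(1+w)t+2\Delta,\qquad U=\min\{t',d^4/g\}.$$

For large $K$ and small $c$, conditions (3) imply

$$Q\le d^{\epsilon/8},\quad t\ge D,\quad M>\gamma^2,\quad g\le d^{-20},\quad e^{-\nu}\le d^{-20},\quad \nu\le U\le d^42^{(1-\epsilon)N}.\tag{B1}$$

*Negligible* will mean $O(d^{-c'}+1/N)$ for some $c'>0$, with constants depending only on $w$ and $\epsilon$.

A site is *deep* if $\tau_\sigma>M$, and *shallow* otherwise. Let
$$\Lambda=\{\tau>1\},\qquad \mu=\min\{\tau,1\},\qquad \bar\mu=N\,\mathbb E\mu_\sigma\in[\nu,N].$$
We distinguish two regimes.

- *Cold:* $\chi(1)\le1$. Then $\bar\mu\le\int_0^1\min\{N,\nu/s\}\,ds\le\nu^2$.
- *Hot:* $\chi(1)>1$. Then $g\le\nu/M$, and hence $U=t'$.

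### 2. Time change

We use a capped version of the time change of Refs. [5,6]. Put $\tau'=\min\{\tau,M\}$, and give each edge the conductance $c_{\sigma\sigma'}=\min\{\tau'_\sigma,\tau'_{\sigma'}\}$. Let $Z$ start uniformly and jump at rates $c_{\sigma\sigma'}/\mu_\sigma$. It is reversible with respect to $\mu$, with Dirichlet form

$$\mathcal E(f)=\sum_{\text{edges}}c_{\sigma\sigma'}[f(\sigma)-f(\sigma')]^2 .$$

Define real time by $S(u)=\int_0^u\max\{\tau_{Z_v},1\}\,dv\ge u$. In real time, $Z$ has rates $c_{\sigma\sigma'}/\tau_\sigma$. These are the Metropolis rates, except between two deep sites. We couple $X$ so that $X_{S(u)}=Z_u$ until $Z$ first visits a deep site that has a deep neighbor.

### 3. Bad sites

Set $\nu_-=\nu/2$ in the sparse case and $\nu_-=(1-\epsilon/16)N$ in the dense case. A site is *irregular* if its number of neighbors in $\Lambda$ lies outside $[\nu_-,2\nu]$, or if the sum of $\mu$ over its neighbors exceeds $2\bar\mu$.

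The *cluster* of $\sigma$ is its connected component in $\{\tau>\gamma^2\}$, or $\{\sigma\}$ if $\tau_\sigma\le\gamma^2$. A site is *bad* if its cluster has more than $\nu$ sites or contains an irregular site. Otherwise it is *good*. The set $\mathcal B$ of bad sites depends only on $\tau'$.

**Lemma 2.** *The probability that $Z$ visits $\mathcal B$ by time $2U$ is at most $2/N$.*

*Proof.* At most $(eN)^{k-1}$ connected sets of size $k$ contain a given site. Its cluster therefore has more than $\nu$ sites with probability at most $(e/\nu)^\nu$.

In the dense case, a site is irregular with probability at most $2^NN^{-\epsilon N/16}$. Hence $\mathbb E|\mathcal B|\le1/N$.

In the sparse case, Chernoff bounds give irregularity probability at most $3e^{-\nu/8}$. Hence
$$2^{-N}\mathbb E|\mathcal B|\le3\nu e^{-\nu/8}+(e/\nu)^\nu\le R^{-20}.$$
The initial energy exceeds $E(N-1)$ with probability $1/N$. All other sites have $\mu\ge1/R$, so the rest of the initial law is dominated by $R\,2^{-N}\mu$. Under the stationary measure $\mu$, paths that start in $\mathcal B$ or enter it by time $2U$ have mass at most $|\mathcal B|(1+2UNM)\le2R^3|\mathcal B|$. Averaging over the disorder proves the claim. ∎

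### 4. Escape estimates

Let $p_u$ be the transition kernel of $Z$ killed on $\mathcal B$, in a fixed environment. Put $V=R^8$ in the sparse case and $V=2^{(1-\epsilon/2)N}$ in the dense case. In both cases $UNd^{10}\le V$.

**Lemma 3.** *With $\kappa=\epsilon^2/128$, every good site satisfies $p_u(\sigma,\sigma)\le2/V+e^{-\kappa\nu u}$.*

*Proof.* We use two published facts.

- Any $m$ vertices of the hypercube span at most $\frac m2\log_2m$ edges [12].
- Let $k$ be an integer. If every $m$ vertices of a graph span at most $km$ edges, for all $m$, then the graph has an orientation with all out-degrees at most $k$ [13].

Let $f$ be supported on a set $Y$ of good sites with $\mu(Y)\le V$. Keep only the edges that touch $\Lambda$, and lower their conductances to $\min\{\mu_\sigma,\mu_{\sigma'}\}$.

Since $|Y\cap\Lambda|\le V$, the kept edges inside $Y$ involve at most $(N+1)V$ vertices. Orient them with out-degrees at most $k=\lceil\frac12\log_2[(N+1)V]\rceil$. Orient the kept boundary edges into $Y$. On an edge $\sigma\to\sigma'$ we use

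$$[f(\sigma)-f(\sigma')]^2\ge\beta f(\sigma')^2-\frac\beta{1-\beta}f(\sigma)^2,\qquad \beta=\epsilon/8.$$

Each $\sigma\in Y$ has at least $\nu_--k$ incoming edges of weight $\mu_\sigma$. It has at most $k$ outgoing edges, each of weight at most $\mu_\sigma$. Therefore

$$\mathcal E(f)\ge\beta\Big(\nu_--\frac{2k}{1-\beta}\Big)\|f\|_\mu^2\ge\kappa\nu\|f\|_\mu^2 .$$

The last step uses $k\le\nu/25$ in the sparse case and $k\le(1-\epsilon/4)N/2$ in the dense case.

We finish with the standard truncation argument [14]. Let $f_u=p_u(\sigma,\cdot)/\mu$. The function $(f_u-1/V)_+$ has support of mass at most $V$. Its squared norm is at least $\|f_u\|_\mu^2-2/V$, and its Dirichlet form is at most $\mathcal E(f_u)$. Hence

$$\frac{d}{du}\|f_u\|_\mu^2=-2\mathcal E(f_u)\le-2\kappa\nu\big(\|f_u\|_\mu^2-2/V\big).$$

Integrate, using $\|f_0\|_\mu^2=1/\mu_\sigma$, $p_{2u}(\sigma,\sigma)=\mu_\sigma\|f_u\|_\mu^2$ and $\mu_\sigma\le1$. ∎

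Let $\zeta$ be the smaller of $2U$ and the hitting time of $\mathcal B$.

**Lemma 4.** *The following hold in every environment.*

*(a) After any stopping time, the conditional mean time that $Z$ spends at a given site before $\zeta$ is at most one.*

*(b) Start $Z$ at a good deep site $\sigma$ and kill it on $\mathcal B$. Let $L$ be its time at $\sigma$ during $[0,\nu]$. In the cold regime, $\mathbb P(L<\ell)\le Q\ell+d^{-20}$ for all $\ell>0$.*

*(c) In both regimes, this killed process visits $\sigma$ during $[\nu,2U]$ with probability at most $d^{-5}$.*

*Proof.* Lemma 3 gives $\int_0^{2U}p_u(\sigma,\sigma)\,du\le4U/V+1/(\kappa\nu)\le1$, which proves (a).

For (b), add independent killing at rate one. The total time at $\sigma$ is then exponential. By Dirichlet's principle, its rate is the minimum of $\mathcal E(f)+\|f\|_\mu^2$ over functions with $f(\sigma)=1$ and $f=0$ on $\mathcal B$. The indicator of the cluster of $\sigma$ bounds this rate by $\nu(2\nu\gamma^2+2\bar\mu+1)$. This is at most $Q$ in the cold regime, and at most $NQ$ always. The added killing occurs after time $\nu$ with probability $e^{-\nu}$, which gives (b).

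In both regimes, the same bound shows that $L\ge1/(4NQ)$ with probability at least $1/2$. So $\mathbb EL\ge1/(8NQ)$. For $u\ge\nu$, Lemma 3 gives $p_u(\sigma,\sigma)\le3/V$. By the strong Markov property, the probability in (c) is at most

$$\frac1{\mathbb EL}\int_\nu^{2U+\nu}p_u(\sigma,\sigma)\,du\le\frac{48NQU}V\le d^{-5}.\qquad∎$$

## Appendix C: Proof of the theorem

### 1. The sequence of deep traps

Realize $Z$ by proposing each neighbor $\sigma'$ at rate $\max\{\tau'_\sigma,1\}$ and accepting with probability $\min\{1,\tau'_{\sigma'}/\tau'_\sigma\}$. Reveal the weight of the initial site, and that of every other site when it is first proposed. A related exploration is used in Ref. [9].

Let $y_1,y_2,\dots$ be the revealed sites of $\Lambda$, in order. Their weights are independent, with tail $G(s)/\nu$ for $s\ge1$. If the sequence ends, prolong it with independent dummy weights that are never reached.

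A proposed deep site is always accepted. The deep $y_j$ are therefore exactly the deep sites $\sigma_1,\sigma_2,\dots$ visited by $Z$. Call their first-visit times $u_1<u_2<\cdots$. The index $j$ of $\sigma_m$ has mean $m\nu/g$. Let $L_i$ be the time spent at $\sigma_i$ during $[u_i,u_i+\nu]$ and before hitting $\mathcal B$.

Two estimates hold in the cold regime.

*Time needed to find $m$ traps.* By Lemma 4(a), the mean time in $\Lambda$ before $u_m\wedge\zeta$ is at most $m\nu/g$. From good sites, $Z$ leaves $\Lambda$ at rate at most $2\nu^2$ and enters it at rate at least $\nu/2$. Entries outnumber exits by at most one. The mean time outside $\Lambda$ is thus at most $(2/\nu)(1+2m\nu^3/g)\le5m\nu^2/g$. In total,

$$\mathbb E[u_m\wedge\zeta]\le6m\nu^2/g.\tag{C1}$$

*Short stays.* Call a trap *short* if $u_i<\zeta$ and $L_i<d^{-\epsilon/4}$. By Lemma 4(b) and Markov's inequality,

$$\mathbb P(\text{at least half of the first }m\text{ traps are short})\le4d^{-\epsilon/8}.\tag{C2}$$

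Now put $n=\lceil d^2\rceil$, and let $I$ be the number of $i\le n$ with $u_i\le U$.

**Lemma 5.** *Outside an event of negligible probability, the following hold.*

1. *$Z$ avoids $\mathcal B$ up to time $2U$.*
2. *For every $i\le I$: the site $\sigma_i$ has no deep neighbor, $u_{i+1}>u_i+\nu$, and $\sigma_i$ is not visited during $[u_i+\nu,2U]$.*
3. *$S(u_n\wedge U)\ge t'$.*

*Proof.* Property 1 is Lemma 2.

For property 2, consider the first $\sigma_i$ that has a deep neighbor. That neighbor is unrevealed at time $u_i$, since otherwise it would be an earlier trap with a deep neighbor. This happens for some $i\le n$ with probability at most $ng$. Late returns have total probability at most $nd^{-5}$, by Lemma 4(c).

To separate the traps, note that from a good site $Z$ jumps into another cluster within $\Lambda$ at rate at most $2\nu\gamma^2$. A good cluster has at most $\nu$ sites, each with at most $2\nu$ neighbors in $\Lambda$. Proposals into $\Lambda$ from outside are always accepted. So the mean number of $y_j$ revealed during $[u_i,u_i+\nu]$, before hitting $\mathcal B$, is at most $3\nu^2(1+2\nu^2\gamma^2)\le Q$.

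That number exceeds $d^4$ with probability at most $Qd^{-4}$. The next $\lfloor d^4\rfloor$ sites $y_j$ include a deep one with probability at most $d^4g$. Both bounds are negligible after multiplication by $n$.

For property 3, take first the hot regime, where $S(U)\ge U=t'$. Proposals occur at real-time rate at most $N$. The mean number of deep sites found by real time $t'$ is therefore at most $(1+Nt')g/N=O(\nu d)$. Hence $\mathbb P(S(u_n)<t')=O(\nu/d)$.

In the cold regime, suppose first that $u_n\le U$. Outside a negligible event, (C2) and property 2 give
$$S(u_n)\ge(n/2-1)Md^{-\epsilon/4}\ge t'.$$
If $u_n>U=t'$, then $S(U)\ge t'$. Finally, the event that property 1 holds and $u_n>U=d^4/g$ is negligible by (C1). ∎

On the event of Lemma 5, $X$ agrees with the time-changed $Z$ up to real time $t'$.

Let $\mathcal F$ be generated by the capped weights $\tau'$ and the path of $Z$. Properties 1 and 2 and the variables $I$ and $L_i$ are $\mathcal F$-measurable. The law of $Z$ depends only on $\tau'$. Given $\mathcal F$, the trapping times $J_i=\tau_{\sigma_i}L_i$ are therefore independent, with

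$$\mathbb P(J_i>v\mid\mathcal F)=G(\max\{v/L_i,M\})/G(M).\tag{C3}$$

Let $s(u)$ be the real time spent on shallow sites up to $Z$-time $u$. It is also $\mathcal F$-measurable. Under properties 1 and 2, the trap $\sigma_k$ with $k\le I$ is first reached at real time

$$a_k=s(u_k)+\sum_{i<k}J_i .$$

All visits to $\sigma_k$ up to time $S(2U)$ fall in an interval that starts at $a_k$. This interval consists of real time $J_k$ at $\sigma_k$ and at most $\nu M$ on shallow sites.

Finally, reversibility implies that the return probability $r_\sigma(v)=\mathbb P_\sigma(X_v=\sigma)$ is nonincreasing in $v$, in every environment. Let $\xi,\xi'$ be uniform on $[0,\Delta]$ and independent of everything else.

### 2. Upper bound

Assume $x\le\hat x(t/D)$, so that $\chi\ge x$ on $[M,\infty)$. Monotonicity of $r_\sigma$ gives

$$C_w(t)\le\mathbb P\big(X_t=X_{(1+w)t-\xi}\big).$$

Restrict to the event of Lemma 5. If the common site is shallow, Lemma 4(a) bounds the mean real time later spent there by $M$. This case contributes at most $M/\Delta$, which is negligible.

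If the common site is $\sigma_k$, then $a_k\le t$ and $a_k+J_k>(1+w)t-3\Delta$. By (C3) and $L_i\le\nu$, Lemma 1(b) applies conditionally on $\mathcal F$, with

$$v_0=\nu M,\qquad t_1=t,\qquad t_2=wt-3\Delta .$$

Here $\rho=O((\nu/d)^{\epsilon/2})$. Since $H$ is locally Lipschitz in $w$, uniformly in $x$, we obtain $C_w(t)\le H(w,x)$ up to a negligible term.

### 3. Lower bound

Assume $\hat x(tD)\le x\le1-\epsilon$. Then $\chi\le x$ on $(0,tD]$, so the regime is cold. Moreover $G(s)\le g(M/s)^x$ for $s\le M$, which gives

$$\nu\le gM,\qquad \nu\,\mathbb E[\tau'\mid\tau>1]=\nu+\int_1^MG(s)\,ds\le(1+1/\epsilon)\,gM.$$

Take $m=\lceil d^{1-\epsilon/2}\rceil$. Apply Lemma 4(a) when each $y_j$ is revealed, and then Wald's identity. Adding the time outside $\Lambda$ gives

$$\mathbb E\,s(u_m\wedge\zeta)\le\frac{m\nu}g\,\mathbb E[\tau'\mid\tau>1]+\frac{5m\nu^2}g=O(\nu td^{-\epsilon/2}).$$

Also, (C1) is at most $6m\nu M$, so its ratio to $U$ is negligible for either value of $U$. We now use Markov's inequality, Lemma 4(b) and (C2). Outside a negligible event, properties 1 and 2 hold together with the following $\mathcal F$-measurable conditions:

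- $u_m\le U$ and $s(u_m)\le\Delta$;
- $L_i\ge d^{-4}$ for all $i\le m$;
- $L_i\ge d^{-\epsilon/4}$ for at least half of the indices $i\le m$.

Since $t'/L_i\le tD$, Eq. (C3) verifies the hypothesis of Lemma 1(a) with $t_1=t-\Delta$ and $t_1+t_2=t'$. Furthermore,

$$\mathbb P\Big(\sum_{i\le m}J_i\le t'\ \Big|\ \mathcal F\Big)\le\exp\Big[-\frac m2\Big(\frac{Md^{-\epsilon/4}}{t'}\Big)^x\Big]\le e^{-c'd^{\epsilon/4}} .$$

So, with probability at least $H(w,x)$ minus a negligible term, the event of Lemma 5 holds and some $k\le m$ satisfies $a_k\le t$ and $a_k+J_k>t'$. On this event, $X$ reaches $\sigma_k$ by time $t$. It then occupies $\sigma_k$ throughout $[t,t']$, except for a total time of at most $\nu M$.

It remains to pass to the two fixed observation times. Let $h_\sigma$ be the hitting time of $\sigma$ by $X$. In each environment,

$$\mathbb P(X_t=X_{(1+w)t})=\sum_\sigma\mathbb E\big[\mathbf 1_{\{h_\sigma\le t\}}\,r_\sigma(t-h_\sigma)\big]\,r_\sigma(wt).$$

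Adding $\xi$ and $\xi'$ to the two arguments of $r_\sigma$ can only lower the sum. Therefore

$$C_w(t)\ge\mathbb P\big(\exists\sigma:\ h_\sigma\le t,\ X_{t+\xi}=X_{(1+w)t+\xi+\xi'}=\sigma\big).$$

Both observation times lie in $[t,t']$ and have densities at most $1/\Delta$. On the event above, they both find $X$ at $\sigma_k$, except with conditional probability at most $2\nu M/\Delta$. This is negligible, which proves the lower bound and the theorem. ∎
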